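\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathsf d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Spin}{\operatorname{Spin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
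\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dirac systems under a lower Ricci bound]{Energy quantization for Dirac systems under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27, 53C23, 35J46, 35B44}
\keywords{Dirac system; energy identity; Ricci limit space; collapsing.}

\begin{document}

\begin{abstract}
We prove the energy identity for critical Dirac systems on sequences of closed spin $n$-manifolds, $n\ge2$, with bounded diameter and Ricci curvature bounded below. This removes the Einstein condition and the $L^{n/2}$ curvature bound from a theorem of Chen, Chen and Zhu. When energy is measured with the normalized volume, the non-collapsing assumption can be removed too. The bubbles solve Dirac systems on Ricci limit spaces, where we construct a spinor bundle and a self-adjoint Dirac operator. We also obtain the optimal pointwise bound for an arbitrary bubble tree. Examples show that the normalization is needed under collapse, and that a lower scalar curvature bound is not sufficient.
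\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected spin manifold of dimension $n\ge2$, with spinor bundle $\bS(M)$ and Dirac operator $D_g$. This paper is about sequences of solutions $\psi=(\psi^1,\dots,\psi^d)$ of
\begin{equation}\label{eq:system}
 D_g\psi^i=F^i(H,\psi):=\sum_{j,l,t=1}^d H^i_{jlt}(x)\,
 \mathcal N\big(\langle\psi^j,\psi^l\rangle\big)\psi^t,\qquad i=1,\dots,d.
\end{equation}
Here $\mathcal N(z)=|z|^{1/(n-1)}$, and for $n=2$ we also allow $\mathcal N(z)=z$. The coefficients are bounded and measurable. A solution is a continuous $W^{1,2}$ spinor field satisfying \eqref{eq:system} almost everywhere. The system contains the spinorial Yamabe equation $D_g\psi=|\psi|^{2/(n-1)}\psi$ and the equation of the spinorial Weierstrass representation of surfaces.

The energy $\int_M|\psi|^{2n/(n-1)}dV_g$ is conformally invariant, so solutions of bounded energy may concentrate. The energy identity says that the weak limit and finitely many bubbles account for all of the energy. For surfaces see \cite{CJW,Zhu}. On a fixed manifold of any dimension, Isobe \cite{Isobe} proved a global compactness theorem for critical Dirac equations, and Chen, Chen and Zhu \cite{CCZ} proved the energy identity for \eqref{eq:system} with $C^1$ coefficients. Borrelli and Frank \cite{BF} found the decay rate of finite energy solutions on $\R^n$. Li and Tang \cite{LT} recently obtained sharp pointwise estimates on the round sphere at the first energy threshold, where there is a single bubble.

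The main theorem of \cite{CCZ}, which is the starting point of this work, allows the domain to degenerate. It gives the energy identity on Einstein spin manifolds $(M_k,g_k)$ of dimension $n\ge4$ with bounded Einstein constants and
\begin{equation}\label{eq:CCZ}
 \diam(M_k,g_k)\le C,\qquad \vol(M_k,g_k)\ge C^{-1},\qquad
 \int_{M_k}|\Rm_{g_k}|^{n/2}dV_{g_k}\le C.
\end{equation}
These assumptions make the limit an orbifold with isolated singular points. The necks are then close to flat cones, and the proof uses a three circles theorem in coordinates on the necks. For $n\ge5$ the curvature bound excludes even the product of a circle with K3 surfaces degenerating to an orbifold. If only a lower Ricci bound is assumed, the singular set of the limit can be dense and such coordinates are not available.

We prove the energy identity in this generality. The first task is to give a meaning to the limit equation. Put $N=2^{[n/2]}$. For $K\ge0$ and $v>0$, let $\mathcal M(n,K,v)$ consist of the triples $(M,g,\nu)$ in which $(M,g)$ is a closed connected spin $n$-manifold, $\nu$ is a constant multiple of its volume measure, and
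\[
 \Ric_g\ge-Kg,\qquad \diam(M,g)\ge1,\qquad \nu(B_1(x))\ge v\quad\text{for all }x\in M.
\]
A $\C^N$-valued function $\phi$ on a limit space is carried to a spinor $J_k\phi$ on $M_k$ by a measure preserving map and a measurable choice of unitary frames. We write $\phi_k\to\phi$ if $\|\phi_k-J_k\phi\|_{L^2}\to0$; see Section~\ref{sec:conv}.

\begin{theorem}\label{thm:dirac}
Let $(M_k,g_k,\nu_k)\in\mathcal M(n,K,v)$, with base points $o_k$, converge to $(X,\dd,\nu,o)$ in the pointed measured Gromov--Hausdorff sense. After passing to a subsequence, there are maps $J_k$, a measurable subbundle $\bS(X)\subset X\times\C^N$ and a self-adjoint operator $D_X$ on $L^2(X,\bS(X))$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item If the $\phi_k$ are supported in $B_R(o_k)$ for a fixed $R$, and $\phi_k$, $D_{g_k}\phi_k$ are bounded in $L^2$, then a subsequence converges to an element of $\dom D_X$.
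\item For each $\phi\in\dom D_X$ there are $\phi_k\to\phi$ with $D_{g_k}\phi_k\to D_X\phi$. If $X$ is compact, $D_X$ has discrete spectrum, and the spectra of $D_{g_k}$ converge to it locally, with multiplicities.
\item The measurable tangent bundle of $X$ acts on $\bS(X)$ by Clifford multiplication, and $D_X(f\phi)=fD_X\phi+\nabla f\cdot\phi$ for $f\in\Lip_c(X)$ and $\phi\in\dom D_X$.
\item If $\inf_k\vol B_1(o_k)>0$, then $\bS(X)$ has rank $N$ almost everywhere.
\item If moreover the $g_k$ are Einstein, then $\bS(X)$ is the spinor bundle of a spin structure on the regular set of $X$, and $D_X$ is the closure of the classical Dirac operator on smooth spinors with compact support in that set.
\end{enumerate}
\end{theorem}

The operator $D_X$ depends on the spin structures and on the subsequence; we do not claim that it is determined by $X$. We call $\xi\in L^{2n/(n-1)}(X,\bS(X))^d$ a \emph{solution on $X$} with coefficients $H\in L^\infty(X)$ if
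\[
 \int_X\langle\xi^i,D_X\phi\rangle\,d\nu=\int_X\langle F^i(H,\xi),\phi\rangle\,d\nu
\]
for all $i$ and all compactly supported $\phi\in\dom D_X$. Its energy is $E(\xi)=\int_X|\xi|^{2n/(n-1)}d\nu$.

In the main theorem we scale the diameter to one and use the probability measure $\mu_k=dV_{g_k}/\vol(M_k,g_k)$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $(M_k,g_k)$ be closed connected spin $n$-manifolds with
\[
 \Ric_{g_k}\ge-Kg_k,\qquad \diam(M_k,g_k)=1.
\]
Let $\psi_k$ solve \eqref{eq:system} on $M_k$ with coefficients $|H_k|\le\Lambda$, and assume $\int_{M_k}|\psi_k|^{\frac{2n}{n-1}}d\mu_k\le E_0$. After passing to a subsequence, there are an integer $L\ge0$, points $x_k^j\in M_k$ and scales $\lambda_k^j$, $0\le j\le L$, with $\lambda_k^0=1$ and $\lambda_k^j\to0$ for $j\ge1$, such that the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The spaces $(M_k,(\lambda_k^j)^{-2}g_k,(\lambda_k^j)^{-n}\mu_k,x_k^j)$ converge to a space $(X^j,\dd,\nu^j,o^j)$ as in Theorem~\ref{thm:dirac}, with maps $J_k^j$. The spinors $(\lambda_k^j)^{\frac{n-1}2}\psi_k$ converge in $L^2_{\rm loc}$ to a solution $\xi^j$ on $X^j$, whose coefficients are the weak$^*$ limits of the $H_k$. For $j\ge1$ we have $E(\xi^j)\ge\eps_0(n,d,K,\Lambda)>0$.
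\item With $x^j=\lim_kx_k^j\in X^0$, we have the energy identity
\begin{equation}\label{eq:identity}
 |\psi_k|^{\frac{2n}{n-1}}\mu_k\rightharpoonup|\xi^0|^{\frac{2n}{n-1}}\nu^0+\sum_{j=1}^LE(\xi^j)\,\delta_{x^j}.
\end{equation}
In particular $\lim_k\int_{M_k}|\psi_k|^{\frac{2n}{n-1}}d\mu_k=\sum_{j=0}^LE(\xi^j)$. Moreover,
\begin{equation}\label{eq:strong}
 \Big\|\psi_k-\sum_{j=0}^L(\lambda_k^j)^{-\frac{n-1}2}J_k^j\xi^j\Big\|_{L^{\frac{2n}{n-1}}(\mu_k)}\longrightarrow0.
\end{equation}
\item There is a constant $C$ such that, for all $k$ and all $x\in M_k$,
\begin{equation}\label{eq:pointwise}
 |\psi_k(x)|\le C+C\sum_{j=1}^L\left(\frac{\lambda_k^j}{(\lambda_k^j)^2+\dd(x,x_k^j)^2}\right)^{\frac{n-1}2}.
\end{equation}
Also $|\xi^j|\le C(1+\dd(\cdot,o^j))^{1-n}$ almost everywhere.
\end{enumerate}
\end{theorem}

If the $H_k$ are equicontinuous, the coefficients of the bubble $\xi^j$, $j\ge1$, are the constants $\lim_kH_k(x_k^j)$. Up to constants, the bound \eqref{eq:pointwise} is attained on the bubble scale by the conformal images of a Killing spinor on $S^n$, and these also show that the decay rate cannot be improved. Without collapse the normalizations play no role, and we obtain the following statement.

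\begin{corollary}\label{cor:noncollapsed}
Let $(M_k,g_k)$ be closed connected spin $n$-manifolds, $n\ge2$, with $\Ric_{g_k}\ge-Kg_k$, $\diam(M_k,g_k)\le C$ and $\vol(M_k,g_k)\ge C^{-1}$. Let $\psi_k$ solve \eqref{eq:system} with $|H_k|\le\Lambda$ and $\int_{M_k}|\psi_k|^{\frac{2n}{n-1}}dV_{g_k}\le C$. Then the conclusions of Theorem~\ref{thm:main} hold with $dV_{g_k}$ in place of $\mu_k$, the $n$-dimensional Hausdorff measure in place of $\nu^j$, and $\eps_0$ depending also on $C$. All the bundles $\bS(X^j)$ have rank $N$. If the $g_k$ are Einstein, each $\xi^j$ solves \eqref{eq:system} in the usual sense on the regular set of $X^j$.
\end{corollary}

For Einstein metrics satisfying \eqref{eq:CCZ}, the spaces $X^j$, $j\ge1$, are the Euclidean spaces, ALE spaces and flat cones of \cite{CCZ}. Evaluating \eqref{eq:identity} on a small ball around an orbifold point then gives \cite[Theorem 1.2]{CCZ}.

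One may ask whether the identity for the unnormalized energy survives collapse. Since the Lichnerowicz formula involves only scalar curvature, one may also ask whether a lower scalar curvature bound would suffice. Both answers are negative.

\begin{proposition}\label{prop:examples}
For $n\ge2$ there are flat metrics $g_k$ of bounded diameter on $T^n$ and solutions of $D_{g_k}\psi_k=|\psi_k|^{\frac2{n-1}}\psi_k$ such that
\[
 \int_{T^n}|\psi_k|^{\frac{2n}{n-1}}dV_{g_k}=(2\pi)^{n-1},\quad
 \int_{T^n}|\psi_k|^2dV_{g_k}\to0,\quad
 \int_{B_r(x)}|\psi_k|^{\frac{2n}{n-1}}dV_{g_k}\le Cr^{n-1}
\]
for all $x$ and $r$. Thus all of the energy is lost, and none of it goes into bubbles. For $n\ge3$ the same occurs for metrics with $\Scal_{g_k}\ge-1$ whose diameters and volumes lie between two positive constants.
\end{proposition}

The proof of Theorem~\ref{thm:main} uses no description of the necks. A bound for the kernel of $De^{-tD^2}$ turns \eqref{eq:system} into a scalar integral inequality. The energy bound forces Euclidean volume growth around each bubble, even when the manifolds collapse. This is enough to construct one barrier for the whole bubble tree. The selection of bubbles and the passage from a weak to a sharp pointwise bound follow the scheme of the $C^0$ theory for Yamabe type equations \cite{DHR,Pre}. Concentration compactness for Sobolev extremals on varying spaces with lower Ricci bounds was developed by Nobili and Violo \cite{NV}.

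Theorem~\ref{thm:dirac} is in the spirit of the spectral convergence theory of Cheeger--Colding \cite{CC3} and Kuwae--Shioya \cite{KS}. Related results concern connection Laplacians \cite{Kasue}, Laplacians on forms and tensors under two-sided Ricci bounds \cite{Honda}, and Dirac operators under collapse with bounded sectional curvature \cite{Lott,Roos}. The delicate point here is (4). There is no upper bound for the scalar curvature, so one has to exclude that the Dirac spectrum escapes to infinity. We do this with a local version of the index argument of Vafa and Witten \cite{VW}, based on Witten's deformation \cite{Witten}.

The paper is organized as follows. Section~\ref{sec:prelim} contains the linear estimates and the notion of convergence. Theorem~\ref{thm:dirac} is proved in Section~\ref{sec:dirac}. In Section~\ref{sec:bubble} we extract the bubbles. In Section~\ref{sec:energy} we prove Theorem~\ref{thm:main}, Corollary~\ref{cor:noncollapsed} and Proposition~\ref{prop:examples}.

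\section{Preliminaries}\label{sec:prelim}

\subsection{Spin manifolds with a lower Ricci bound}
We use \cite{LM} as a reference for spin geometry. Throughout,
\[
 m=\frac{n-1}2,\qquad p=\frac{n+1}{n-1},\qquad q=\frac{2n}{n-1},\qquad q'=\frac{2n}{n+1}=\frac qp.
\]
Thus $mp=m+1$, $mq=n$, and $|F(H,\psi)|\le C(n,d)\Lambda|\psi|^p$ when $|H|\le\Lambda$.

Let $(M,g,\nu)\in\mathcal M(n,K,v)$. We write $D=D_g$, $\|\cdot\|_s$ for the norm of $L^s(\nu)$, and $\|\phi\|_D^2=\|\phi\|_2^2+\|D\phi\|_2^2$. The formula $D^2=\nabla^*\nabla+\frac14\Scal$ and Kato's inequality give
\begin{equation}\label{eq:kato}
 \big\|\nabla|\phi|\big\|_2\le\|\nabla\phi\|_2\le C(n,K)\|\phi\|_D.
\end{equation}

If $\Ric_g\ge-Kg$, $\diam(M,g)=1$ and $\mu$ is the normalized volume, the Bishop--Gromov inequality gives
\begin{equation}\label{eq:BG}
 \frac{\mu(B_R(x))}{\mu(B_r(x))}\le C\Big(\frac Rr\Big)^n\quad(0<r\le R),\qquad
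 \mu(B_r(x))\ge v_0r^n\quad(0<r\le2),
\end{equation}
where $C$ and $v_0$ depend only on $n$ and $K$. Hence $(M,\lambda^{-2}g,\lambda^{-n}\mu)\in\mathcal M(n,K,v_0)$ for $0<\lambda\le1$. If $\psi$ solves \eqref{eq:system}, then $\lambda^m\psi$ solves it on this rescaled space and has the same $L^q$ norm.

\subsection{Heat kernel and potential estimates for the Dirac operator}
In this subsection $(M,g,\nu)\in\mathcal M(n,K,v)$, and constants depend only on $n,K,v$. Let $P_t=e^{-tD^2}$, and let $h_t$ be the scalar heat semigroup. Kernels are taken with respect to $\nu$.

\begin{lemma}\label{lem:kernel}
For $0<t\le1$, the kernels of $P_t$ and $DP_t$ satisfy
\[
 |P_t(x,y)|+\sqrt t\,|DP_t(x,y)|\le\frac C{\nu(B_{\sqrt t}(x))}\exp\Big(-\frac{\dd(x,y)^2}{Ct}\Big).
\]
\end{lemma}

\begin{proof}
By \cite{LY} and volume comparison, $h_t(x,y)$ satisfies this bound. The Lichnerowicz formula and semigroup domination \cite{HSU} give $|P_t(x,y)|\le e^{nKt/4}h_t(x,y)$.

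If $(\partial_s+D^2)u=0$, then
\[
 (\partial_s-\Delta)|u|^2\le-2|\nabla u|^2+\tfrac{nK}2|u|^2.
\]
The spinor $Du$ solves the same heat equation, and $|Du|^2\le n|\nabla u|^2$. So $f=|u|^2+\frac{2s}n|Du|^2$ satisfies $(\partial_s-\Delta)f\le\frac{nK}2f$. By the maximum principle,
\[
 s|DP_s\phi|^2\le Ch_s(|\phi|^2),\qquad 0<s\le1.
\]
Take $s=t/2$ and $\phi=P_{t/2}(\cdot,y)\sigma$, where $\sigma$ is a unit spinor at $y$. We obtain
\[
 t|DP_t(x,y)|^2\le C\int h_{t/2}(x,z)h_{t/2}(z,y)^2d\nu(z)\le\frac{C\,h_t(x,y)}{\nu(B_{\sqrt t}(y))}.
\]
The norms of all these kernels are symmetric in $x$ and $y$, so the lemma follows.
\end{proof}

For $f\ge0$ on a metric measure space, let $A_rf(x)$ be the mean value of $f$ on $B_r(x)$, and put
\[
 If(x)=\int_0^2A_rf(x)\,dr.
\]

\begin{lemma}\label{lem:linear}
Let $\phi\in W^{1,2}(M,\bS(M))$, $0<t\le1$ and $1\le s\le\infty$.
\begin{enumerate}[label=(\alph*)]
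\item $\|P_t\phi\|_s\le C\|\phi\|_s$ and $\|\phi-P_t\phi\|_s\le C\sqrt t\,\|D\phi\|_s$.
\item $|P_t\phi(x)|\le C\nu(B_{\sqrt t}(x))^{-1/2}\|\phi\|_2\le Ct^{-n/4}\|\phi\|_2$.
\item $\|\phi\|_{s_0}\le C\|\phi\|_D$ for some $s_0=s_0(n)>q$.
\item If $\diam(M,g)=1$ and $\nu(M)=1$, then $|\phi|\le C\|\phi\|_1+CI(|D\phi|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{eq:duhamel}
 \phi=P_t\phi+\int_0^tDP_\tau(D\phi)\,d\tau.
\end{equation}
By Lemma~\ref{lem:kernel}, volume comparison and Schur's test, $P_\tau$ and $\sqrt\tau DP_\tau$ are uniformly bounded on $L^s$. This gives (a). Part (b) follows from Lemma~\ref{lem:kernel} and the Cauchy--Schwarz inequality.

Define $s_0$ by $\frac12-\frac1{s_0}=\frac2{3n}$. Interpolation in (b) gives $\|P_\tau\|_{L^2\to L^{s_0}}\le C\tau^{-1/3}$. Writing $DP_\tau=P_{\tau/2}DP_{\tau/2}$, we get $\|DP_\tau\|_{L^2\to L^{s_0}}\le C\tau^{-5/6}$. Now \eqref{eq:duhamel} with $t=1$ gives (c).

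For (d), take $t=1$ and $\tau=r^2$ in \eqref{eq:duhamel}, and split $M$ into dyadic annuli around $x$. By \eqref{eq:BG},
\[
 |\phi(x)|\le C\|\phi\|_1+C\sum_{l\ge0}2^{ln}e^{-4^l/C}\int_0^1A_{2^lr}(|D\phi|)(x)\,dr.
\]
Each integral is at most $I(|D\phi|)(x)$, because $A_r$ does not depend on $r$ for $r>1$.
\end{proof}

\subsection{Convergence of functions and spinors}\label{sec:conv}
A pointed sequence in $\mathcal M(n,K,v)$ with $\nu_k(B_1(o_k))$ bounded has a subsequence converging to some $(X,\dd,\nu,o)$. We embed all the spaces isometrically in a proper metric space $Z$, so that $o_k\to o$ and $\nu_k\rightharpoonup\nu$ against $C_c(Z)$. The measure $\nu$ is locally doubling, and $X$ is a length space with more than one point. Hence $\nu$ has no atoms.

There are Borel sets $X_k\subset X$, $M_k'\subset M_k$ and isomorphisms of measure spaces $T_k:(X_k,\nu)\to(M_k',\nu_k)$ such that
\[
 \sup_{x\in X_k}\dd(x,T_kx)\to0,\qquad \nu(B\setminus X_k)+\nu_k(B\setminus M_k')\to0
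\]
for every bounded Borel set $B\subset Z$. To see this, partition a large ball of $Z$ into finitely many sets $Q$ of small diameter with $\nu(\partial Q)=0$. Then $\nu_k(Q)\to\nu(Q)$. In each $Q$, discard the excess mass of the heavier measure and apply the isomorphism theorem for nonatomic standard measure spaces. A diagonal argument gives $T_k$. Passing to a subsequence, we may assume that almost every $x$ lies in $X_k$ for all large $k$.

Given unitary maps $U_k(x):\C^N\to\bS(M_k)_{T_kx}$, measurable in $x$, define
\[
 (J_k\phi)(T_kx)=U_k(x)\phi(x),\qquad J_k\phi=0\quad\text{on }M_k\setminus M_k'.
\]
The map $J_k$ does not increase any $L^s$ norm, and $\|J_k\phi\|_s\to\|\phi\|_s$ for $s<\infty$. We write $\phi_k\to\phi$ if $\|\phi_k-J_k\phi\|_2\to0$, and define convergence in $L^2_{\rm loc}$ by restricting the norm to bounded sets. We write $\phi_k\rightharpoonup\phi$ if $\|\phi_k\|_2$ is bounded and $J_k^*\phi_k\rightharpoonup\phi$ in $L^2(X,\C^N)$. Strong convergence is equivalent to weak convergence together with convergence of the norms. The $L^2$ product of a strongly and a weakly convergent sequence converges.

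For functions we take $U_k=1$. Testing against $C_c(Z)$ shows that these notions are then the usual ones. Weak$^*$ convergence of bounded functions $H_k$ means that of $H_k\circ T_k$, extended by zero. We use the following facts from \cite{GMS,AH}.
\begin{enumerate}[label=(F\arabic*)]
\item A sequence of functions that is bounded in $W^{1,2}(M_k,\nu_k)$ and supported in a fixed bounded set has a strongly $L^2$ convergent subsequence.
\item Let $\zeta\in C_c(Z)$ be real and $t>0$. Let $f_k$ and $f$ be the heat flows of $\zeta$ at time $t$ on $M_k$ and $X$. Then $f_k\to f$. For two such sequences, $\langle\nabla f_k,\nabla f_k'\rangle\nu_k\rightharpoonup\langle\nabla f,\nabla f'\rangle\nu$.
\end{enumerate}
In (F2), the Bakry--\'Emery estimate and the integrated Bochner formula bound $\|f_k\|_\infty$, $\|\nabla f_k\|_\infty$ and $\|\nabla^2f_k\|_2$ independently of $k$. Countably many of the functions $f$ span a dense subspace of $W^{1,2}(X)$. Their gradients then span almost every fiber of the measurable tangent bundle $TX$.

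\section{Dirac operators on Ricci limit spaces}\label{sec:dirac}

In this section we work in the setting of Theorem~\ref{thm:dirac} and write $D_k=D_{g_k}$. A sequence $\phi_k$ is \emph{tight} if $\lim_{R\to\infty}\limsup_k\|\phi_k\|_{L^2(M_k\setminus B_R(o_k))}=0$.

\subsection{A measurable trivialization}
The next lemma takes the place of the Bourguignon--Gauduchon trivialization used in \cite{CCZ}.

\begin{lemma}\label{lem:gauge}
After passing to a subsequence, the maps $U_k$ can be chosen so that every tight sequence with $\|\phi_k\|_D$ bounded has a strongly convergent subsequence.
\end{lemma}

\begin{proof}
Let $\mathcal B_k(R)$ be the set of spinors supported in $B_R(o_k)$ with $\|\phi\|_D\le1$. Its elements satisfy $\|\phi-P_t\phi\|_2\le C\sqrt t$. By Lemma~\ref{lem:linear}(b), the Hilbert--Schmidt norm of $P_t\mathbf 1_{B_R(o_k)}$ is bounded independently of $k$. So this operator can be approximated in norm, to any given accuracy, by operators of rank bounded independently of $k$. It follows that, for positive integers $R$ and $l$, the set $\mathcal B_k(R)$ contains a finite $1/l$-net for the $L^2$ distance whose size does not depend on $k$. List the elements of all these nets as sequences $(s_k^a)_k$, $a\in\mathbb N$, so that each pair $(R,l)$ corresponds to a fixed finite set of indices $a$.

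Apply \eqref{eq:kato} and (F1) to the functions $|s_k^a+zs_k^b|$ with $z\in\{0,\pm1,\pm\ii\}$. Along a diagonal subsequence they all converge in $L^2$, and their compositions with $T_k$ converge almost everywhere. By polarization,
\[
 \langle s_k^a,s_k^b\rangle(T_kx)\longrightarrow\Gamma^{ab}(x)\qquad\text{for all }a,b\text{ and almost every }x.
\]
Let $r=r(x)$ be the largest size of a nonsingular principal submatrix of $\Gamma(x)$. Then $0\le r\le N$. Let $(a_1,\dots,a_r)$ be the first tuple, in a fixed enumeration, that gives such a submatrix.

For large $k$ the spinors $s_k^{a_1},\dots,s_k^{a_r}$ are independent at $T_kx$. Apply the Gram--Schmidt process to them, followed by the elements of a fixed Borel unitary frame of $\bS(M_k)$, skipping dependent vectors. This defines $U_k(x)$. For the remaining $k$, use the fixed frame. The result is measurable in $x$.

For each $a$, the first $r$ coordinates of $U_k(x)^{-1}s_k^a(T_kx)$ are continuous functions of the inner products above, so they converge. The squared length of the remaining part is the quotient of the Gram determinants of $(a_1,\dots,a_r,a)$ and $(a_1,\dots,a_r)$. It tends to zero by the maximality of $r$. Thus $J_k^*s_k^a$ converges almost everywhere to some $s^a$. Since $|s_k^a|$ converges strongly, $\|s_k^a\|_2\to\|s^a\|_2$. Therefore $s_k^a\to s^a$.

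Now let $\phi_k$ be tight, with $\|\phi_k\|_D\le\frac12$. Given $\eps>0$, a slowly varying cutoff shows that, for some $R$ and all large $k$, $\phi_k$ is within $\eps$ of $\mathcal B_k(R)$. Along a subsequence it is then within $2\eps$ of one of the $s_k^a$, and so within $3\eps$ of $J_ks^a$. Take $\eps=2^{-l}$ and nested subsequences. The corresponding $s^a$ form a Cauchy sequence, and the diagonal subsequence of $\phi_k$ converges to its limit.
\end{proof}

We fix these $U_k$. The proof shows that the lemma also holds along every further subsequence.

\subsection{Low energy spinors on almost Euclidean balls}

\begin{lemma}\label{lem:index}
There are $\delta(n)>0$ and $C_1(n)$ with the following property. Let $(M,g)$ be a closed spin $n$-manifold with $\Ric_g\ge-\delta g$, and suppose that $B_{1/\delta}(x)$ is $\delta$-close to the Euclidean ball of the same radius in the pointed Gromov--Hausdorff distance. Then there is a spinor $\phi\ne0$, supported in $B_1(x)$, with $\|D\phi\|_2\le C_1\|\phi\|_2$.
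\end{lemma}

\begin{proof}
We use the canonical Reifenberg theorem \cite[Theorem 7.10]{CJN}. For small $\delta$ it gives a harmonic splitting map $u:B_2(x)\to\R^n$, with $u(x)=0$, which restricts to a diffeomorphism of $B_1(x)$ onto an open set and satisfies
\[
 \tfrac12\dd(y,y')^{3/2}\le|u(y)-u(y')|\le2\dd(y,y'),\qquad y,y'\in B_1(x).
\]
In particular $u(B_1(x))$ contains $\{|z|<1/2\}$. We may assume that $u$ preserves orientation, and regard $g$ as a metric on this ball. Then $g\ge\frac14g_0$, where $g_0$ is the Euclidean metric. Using a partition of unity, choose a metric $g'\ge\frac14g_0$ on $\R^n$ that equals $g$ for $|z|\le1/4$ and $g_0$ for $|z|\ge1/2$. Recall that a ball has only one spin structure.

Consider the Clifford-linear spinor bundle $\mathfrak S=P_{\Spin}(\R^n,g')\times_{\Spin(n)}\C l_n$, where $\Spin(n)$ acts by left multiplication, and its Dirac operator $\mathfrak D$; see \cite[II.7]{LM}. This bundle is $\Z_2$-graded. It is also an orthogonal sum of copies of the spinor bundle, on each of which $\mathfrak D=\pm D_{g'}$. For the standard basis $e_i$ of $\R^n$, define $\hat e_i\Phi=(-1)^{\deg\Phi}\Phi e_i$. The $\hat e_i$ are odd, parallel, self-adjoint involutions. They anticommute with each other and with Clifford multiplication by tangent vectors. For $\tau>0$, the odd operator $\mathcal Q=\mathfrak D+\tau\sum_iz_i\hat e_i$ therefore satisfies
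\begin{equation}\label{eq:witten}
 \mathcal Q^2=\mathfrak D^2+\tau^2|z|^2+\tau\sum_i\nabla z_i\cdot\hat e_i.
\end{equation}
Since $|\nabla z_i|_{g'}\le2$, the last term has norm at most $2n\tau$.

As $g'$ is complete, $\mathcal Q$ is essentially self-adjoint. By \eqref{eq:witten} its domain is $\{\Phi\in W^{1,2}:|z|\Phi\in L^2\}$, which embeds compactly in $L^2$. So the part of $\mathcal Q$ mapping even to odd sections is Fredholm. The metrics $(1-s)g'+sg_0$ agree outside a compact set. After their bundles are identified as in \cite{BG}, they give a norm continuous path of Fredholm operators on this domain. Hence the index may be computed for $g_0$.

For $g_0$, the operator $e_i\cdot\hat e_i$ acts on a monomial $e_{i_1}\cdots e_{i_l}$ by $+1$ if $e_i$ occurs in it, and by $-1$ otherwise. The lowest eigenvalue of $-\Delta+\tau^2|z|^2$ is $n\tau$, and it is simple. So the kernel of $\mathcal Q$ is spanned by the even section $e^{-\tau|z|^2/2}\,1$, and the index is one.

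Thus for $g'$ there is $\Phi\in\ker\mathcal Q$ with $\|\Phi\|_2=1$. By \eqref{eq:witten},
\[
 \|\mathfrak D\Phi\|_2^2+\tau^2\big\||z|\Phi\big\|_2^2\le2n\tau.
\]
For $\tau=256n$, at least half of the mass of $|\Phi|^2$ lies in $\{|z|\le1/8\}$. Take a cutoff $\chi$ equal to one there, supported in $\{|z|<1/4\}$, with $|\nabla\chi|_{g'}\le20$. Then $\|\mathfrak D(\chi\Phi)\|_2\le C_1(n)\|\chi\Phi\|_2$. One of the nonzero components of $\chi\Phi$ satisfies the same inequality.
\end{proof}

\subsection{Construction of the limit operator}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
\emph{Step 1: the operator.} Pass to a subsequence along which $J_k^*(D_k\pm\ii)^{-1}J_k$ converge in the weak operator topology, to $R_\pm$ say. Then $R_+^*=R_-$.

Let $\eta\in L^2(X,\C^N)$ and $\phi_k=(D_k\pm\ii)^{-1}J_k\eta$, so that $\|\phi_k\|_D\le\|\eta\|_2$. Let $\chi$ vanish on $B_R(o_k)$, equal one outside $B_{2R}(o_k)$, and satisfy $|\nabla\chi|\le1/R$. Then
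\[
 \|\chi\phi_k\|_2\le\|(D_k\pm\ii)(\chi\phi_k)\|_2\le\|\chi J_k\eta\|_2+R^{-1}\|\eta\|_2.
\]
So $\phi_k$ is tight, and Lemma~\ref{lem:gauge} improves weak to strong convergence:
\begin{equation}\label{eq:resolvent}
 (D_k\pm\ii)^{-1}J_k\eta\to R_\pm\eta.
\end{equation}

Suppose now that $\phi_k\rightharpoonup\phi$ and $D_k\phi_k\rightharpoonup\eta$ along some subsequence. For any $\eta'\in L^2(X,\C^N)$ we can pass to the limit in
\[
 (\phi_k,J_k\eta')_{L^2}=\big((D_k\pm\ii)\phi_k,(D_k\mp\ii)^{-1}J_k\eta'\big)_{L^2}.
\]
This gives, for both signs,
\begin{equation}\label{eq:both}
 \phi=R_\pm(\eta\pm\ii\phi).
\end{equation}
Applied to the sequences in \eqref{eq:resolvent}, it shows that $R_+$ and $R_-$ have the same range $\mathcal D$. Let $\cH$ be the closure of $\mathcal D$, and let $\Pi$ be the orthogonal projection onto $\cH$. Since $\ker R_\pm=\cH^\perp$, both operators restrict to bijections $\cH\to\mathcal D$.

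Define $D_X=(R_+|_\cH)^{-1}-\ii$ on $\mathcal D$. Then \eqref{eq:both} says that
\begin{equation}\label{eq:closure}
 \phi_k\rightharpoonup\phi,\quad D_k\phi_k\rightharpoonup\eta
 \qquad\Longrightarrow\qquad \phi\in\mathcal D,\quad D_X\phi=\Pi\eta.
\end{equation}
Every $\phi\in\mathcal D$ is such a limit, so \eqref{eq:both} also gives $D_X=(R_-|_\cH)^{-1}+\ii$. Thus the inverses of $D_X+\ii$ and $D_X-\ii$ are adjoint to each other, and $D_X$ is self-adjoint on $\cH$.

Assertion (1) follows from Lemma~\ref{lem:gauge} and \eqref{eq:closure}. For $\phi\in\mathcal D$, the spinors $\phi_k=(D_k+\ii)^{-1}J_k(D_X+\ii)\phi$ satisfy $\phi_k\to\phi$ and $D_k\phi_k\to D_X\phi$. This is the first part of (2).

For real $\zeta\in\Lip_c(Z)$, apply \eqref{eq:closure} to $\zeta\phi_k$. It shows that $\zeta\mathcal D\subset\mathcal D$. So $\Pi$ commutes with multiplication by such $\zeta$, and hence with all of $L^\infty(X)$. Therefore $\Pi$ is given by a measurable field of orthogonal projections of $\C^N$. We let $\bS(X)$ be the field of their images, so that $\cH=L^2(X,\bS(X))$.

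\emph{Step 2: the spectrum.} For every $\beta\in C_0(\R)$,
\begin{equation}\label{eq:calculus}
 \phi_k\to\phi\in\cH\qquad\Longrightarrow\qquad\beta(D_k)\phi_k\to\beta(D_X)\phi.
\end{equation}
Indeed, the functions with this property form a closed subalgebra containing $(s\pm\ii)^{-1}$, and the Stone--Weierstrass theorem applies. In particular Lemma~\ref{lem:linear}(b) passes to the limit:
\begin{equation}\label{eq:ultra}
 \|e^{-tD_X^2}\phi\|_\infty\le Ct^{-n/4}\|\phi\|_2,\qquad 0<t\le1.
\end{equation}

Let $X$ be compact, and let $\beta\in C_0(\R)$ be nonzero exactly on a bounded interval $(a,b)$. By \eqref{eq:calculus}, the rank of $\beta(D_X)$ is at most the lower limit of the ranks of $\beta(D_k)$. These are bounded, since Lemma~\ref{lem:kernel} bounds the trace of $e^{-D_k^2}$. So the spectrum of $D_X$ is discrete. Conversely, by (1) and \eqref{eq:closure}, orthonormal eigenspinors of $D_k$ with eigenvalues in $(a,b)$ subconverge to orthonormal eigenspinors of $D_X$ with eigenvalues in $[a,b]$. If $a$ and $b$ are not eigenvalues of $D_X$, then $D_k$ and $D_X$ therefore have equally many eigenvalues in $(a,b)$ for large $k$. This proves (2).

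\emph{Step 3: Clifford multiplication.} Choose sequences $f_k^a\to f^a$, $a\in\mathbb N$, as in (F2), such that the $f^a$ span a dense subspace of $W^{1,2}(X)$. Written in the frames $U_k$, Clifford multiplication by $\nabla f_k^a$ is a uniformly bounded field of skew-Hermitian matrices on $X$. Along a diagonal subsequence it has a weak$^*$ limit $c^a$. We claim that
\begin{equation}\label{eq:clifford}
 \phi_k\to\phi\in\cH\qquad\Longrightarrow\qquad\nabla f_k^a\cdot\phi_k\to c^a\phi\in\cH.
\end{equation}
By density, uniform boundedness and \eqref{eq:calculus}, it suffices to consider $\phi=e^{-tD_X^2}\eta$ and $\phi_k=e^{-tD_k^2}J_k\eta$ with $\eta\in\cH$. Then $\|\phi_k\|_\infty$ and $\|\nabla\phi_k\|_2$ are bounded. Since
\[
 |D_k(\nabla f_k^a\cdot\phi_k)|\le C|\nabla^2f_k^a||\phi_k|+C|\nabla f_k^a||\nabla\phi_k|,
\]
the tight sequence $\nabla f_k^a\cdot\phi_k$ is bounded for $\|\cdot\|_D$. Its weak limit is $c^a\phi$. Lemma~\ref{lem:gauge} and \eqref{eq:closure} now prove the claim.

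Applying \eqref{eq:clifford} twice and using (F2), we find that $c^a$ preserves $\bS(X)$ and that
\[
 c^ac^b+c^bc^a=-2\langle\nabla f^a,\nabla f^b\rangle\qquad\text{on }\bS(X)_x
\]
for almost every $x$. Hence $|\sum_a\alpha_ac^a\sigma|=|\sum_a\alpha_a\nabla f^a|\,|\sigma|$ for finitely many real $\alpha_a$ and $\sigma\in\bS(X)_x$. So $\nabla f^a(x)\mapsto c^a(x)$ extends to a well-defined Clifford action of $T_xX$.

Passing to the limit in $D_k(f_k^a\phi_k)=f_k^aD_k\phi_k+\nabla f_k^a\cdot\phi_k$ gives the Leibniz rule for $f$ in the span of the $f^a$ and all $\phi\in\mathcal D$. If $\phi=e^{-tD_X^2}\eta$, then $\phi$ and $D_X\phi$ are bounded by \eqref{eq:ultra}. Since $D_X$ is closed, the rule extends for such $\phi$ to all $f\in W^{1,2}(X)$. These $\phi$ form a core, so it holds for $f\in\Lip_c(X)$ and all $\phi\in\mathcal D$. This proves (3).

\emph{Step 4: the rank.} Assume $\inf_k\vol B_1(o_k)>0$. By \cite{CC1,CC3}, $\nu$ is a multiple of the $n$-dimensional Hausdorff measure and $\nu(B_r(x))\le Cr^n$ for $r\le1$. Moreover, for almost every $x$ all tangent cones at $x$ are $\R^n$ and $\dim T_xX=n$. A nonzero complex Clifford module over $\R^n$ has dimension at least $N$. So it suffices to show that $Y=\{x:\bS(X)_x\ne0\}$ has full measure.

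Fix $x$ as above and points $x_k\to x$. For each small $r$ and all large $k$, Lemma~\ref{lem:index} applies to $(M_k,r^{-2}g_k,x_k)$. By (1) and \eqref{eq:closure} we obtain $\phi\in\mathcal D$, supported in $\overline B_r(x)$, with $\|\phi\|_2=1$ and $\|D_X\phi\|_2\le C_1/r$. For $t=(r/2C_1)^2$, the spectral theorem gives $\|\phi-e^{-tD_X^2}\phi\|_2\le\frac12$. Since $\phi$ vanishes outside $Y\cap\overline B_r(x)$, \eqref{eq:ultra} yields
\[
 \tfrac12\le\|e^{-tD_X^2}\phi\|_{L^2(Y\cap\overline B_r(x))}\le Cr^{-n/2}\nu(Y\cap\overline B_r(x))^{1/2}.
\]
Thus $Y$ has positive lower density at almost every point of $X$. The Lebesgue density theorem gives $\nu(X\setminus Y)=0$, which proves (4).

\emph{Step 5: Einstein metrics.} The Einstein constants are bounded above by Myers' theorem. By \cite{And,CC1,CN}, the regular set $\mathcal R$ is an open smooth manifold, the convergence is smooth on its compact subsets, and $X\setminus\mathcal R$ has Hausdorff codimension at least four. Exhaust $\mathcal R$ by compact smooth domains. Each carries finitely many orientations and spin structures. So, along a diagonal subsequence, those pulled back from $M_k$ define a spin structure on $\mathcal R$.

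Using \cite{BG}, transplant $\phi\in C_c^\infty(\mathcal R,\bS(\mathcal R))$ to a spinor $\phi_k$ on $M_k$. Then $D_k\phi_k-(D\phi)_k\to0$ uniformly. By (1) and separability, along a subsequence $\phi_k\to\iota\phi\in\mathcal D$ for all such $\phi$. The map $\iota$ is linear and preserves pointwise inner products. It is therefore induced by a measurable unitary isomorphism $\bS(\mathcal R)\to\bS(X)$. By \eqref{eq:closure}, $D_X\iota\phi=\iota D\phi$. So $D_X$ extends the classical operator, and $\mathcal D\subset W^{1,2}_{\rm loc}(\mathcal R)$ by elliptic regularity.

By (3) and \eqref{eq:ultra}, the bounded compactly supported elements of $\mathcal D$ form a core. Compact subsets of $X\setminus\mathcal R$ have zero $W^{1,2}$ capacity, because their $(n-2)$-dimensional measure vanishes and $\nu(B_r)\le Cr^n$. Cutting off near them and mollifying shows that $C_c^\infty(\mathcal R,\bS(\mathcal R))$ is a core. This proves (5).
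\end{proof}

\begin{remark}
Part (4) can fail under collapse. On $T^{n-1}\times S^1$, with a shrinking circle carrying the antiperiodic spin structure, all eigenvalues tend to infinity in absolute value, and $\bS(X)=0$. The proof of Theorem~\ref{thm:main} uses only parts (1)--(3).
\end{remark}

\section{Bubble-neck decomposition}\label{sec:bubble}

\subsection{Limits of solutions}

\begin{lemma}\label{lem:profile}
In the setting of Theorem~\ref{thm:dirac}, let $\psi_k$ solve \eqref{eq:system} with $|H_k|\le\Lambda$ and $\|\psi_k\|_q\le C$. Along a subsequence, $H_k$ converges weakly$^*$ to some $H$, and $\psi_k$ converges in $L^2_{\rm loc}$ to a solution $\xi$ on $X$ with coefficients $H$.
\end{lemma}

\begin{proof}
Let $\zeta\in\Lip_c(Z)$ and $\eta_k=\zeta\psi_k$. The norms $\|\eta_k\|_2$, $\|\eta_k\|_q$ and $\|D_k\eta_k\|_{q'}$ are bounded. By Lemma~\ref{lem:linear}(a),
\[
 \|\eta_k-P_t\eta_k\|_2^2\le\|\eta_k-P_t\eta_k\|_q\|\eta_k-P_t\eta_k\|_{q'}\le C\sqrt t.
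\]
Choose $\zeta'\in\Lip_c(Z)$ equal to one on the support of $\zeta$. Then $\zeta'P_t\eta_k$ is within $Ct^{1/4}$ of $\eta_k$, and Theorem~\ref{thm:dirac}(1) applies to it for each fixed $t$. A diagonal argument in $t$ and $\zeta$ shows that $\psi_k$ subconverges in $L^2_{\rm loc}$ to a section $\xi$ of $\bS(X)^d$. By Fatou's lemma $\xi\in L^q$. We may assume that $H_k$ converges weakly$^*$ to $H$.

Let $\phi\in\dom D_X$ have compact support. By the Leibniz rule, so does $D_X\phi$. Take $\phi_k$ as in Theorem~\ref{thm:dirac}(2). Multiplying by a cutoff equal to one near both supports, we may assume that the $\phi_k$ are supported in a fixed bounded set. Lemma~\ref{lem:linear}(c) bounds $\phi_k$, and hence $\phi$, in $L^{s_0}$. By interpolation $\|\phi_k-J_k\phi\|_q\to0$. Since $F$ commutes with unitary changes of frame,
\[
 \int\langle\psi_k^i,D_k\phi_k\rangle\,d\nu_k
 =\int\langle F^i(H_k\circ T_k,J_k^*\psi_k),\phi\rangle\,d\nu+o(1).
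\]
The left side tends to $\int\langle\xi^i,D_X\phi\rangle\,d\nu$. Transported to $X$, each term $\mathcal N(\langle\psi_k^j,\psi_k^l\rangle)\psi_k^t$ is bounded in $L^{q'}$ and converges locally in measure. By Vitali's theorem, its inner product with $\phi\in L^q$ converges in $L^1$. As $F$ is linear in $H$, the right side tends to $\int\langle F^i(H,\xi),\phi\rangle\,d\nu$.
\end{proof}

\subsection{Bubbles and the energy gap}
From now on we work in the setting of Theorem~\ref{thm:main}, and we put $w_k=|\psi_k|$. Lemma~\ref{lem:linear}(d) and the equation give
\begin{equation}\label{eq:integral}
 w_k\le C+C_*I(w_k^p)\qquad\text{on }(M_k,g_k,\mu_k),
\end{equation}
where $C_*$ depends only on $n,d,K,\Lambda$.

A sequence $(x_k,\lambda_k)\in M_k\times(0,1]$ is \emph{admissible} if
\[
 \sup_k\lambda_k^{-n}\mu_k(B_{\lambda_k}(x_k))<\infty.
\]
In that case the spaces $(M_k,\lambda_k^{-2}g_k,\nu_k,x_k)$, with $\nu_k=\lambda_k^{-n}\mu_k$, subconverge. By Lemma~\ref{lem:profile}, $\lambda_k^m\psi_k$ subconverges to a solution on the limit, which we call the \emph{profile}. A \emph{bubble} is an admissible sequence with $\lambda_k\to0$ along which this convergence holds and whose profile is nonzero.

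\begin{lemma}\label{lem:detect}
Suppose that $\sigma_k\to0$, that $\sigma_k^mw_k(y_k)\ge a>0$, and that $\sigma_k^mw_k\le C$ on $B_{\sigma_k/2}(y_k)$. Then a subsequence of $(y_k,\sigma_k)$ is a bubble.
\end{lemma}

\begin{proof}
Work on $(M_k,\sigma_k^{-2}g_k,\nu_k)$, where $\nu_k=\sigma_k^{-n}\mu_k$, and put $\tilde\psi_k=\sigma_k^m\psi_k$. Let $\chi=(1-2\dd(\cdot,y_k))_+$. The equation gives $\|D(\chi\tilde\psi_k)\|_\infty\le C$. By Lemma~\ref{lem:linear}(a) and (b),
\[
 a\le C\sqrt t+C\nu_k(B_{\sqrt t}(y_k))^{-1/2}\|\tilde\psi_k\|_{L^2(B_1(y_k))}.
\]
Fix a small $t$. Volume comparison and H\"older's inequality give $c>0$ such that
\[
 c\,\nu_k(B_1(y_k))\le\int_{B_1(y_k)}|\tilde\psi_k|^2d\nu_k\le E_0^{2/q}\nu_k(B_1(y_k))^{1-2/q}.
\]
So $\nu_k(B_1(y_k))$ is bounded, which is admissibility. The middle term is at least $cv_0$, so the profile is nonzero.
\end{proof}

\begin{lemma}\label{lem:gap}
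The profile $\xi$ of a bubble satisfies $E(\xi)\ge\eps_0(n,d,K,\Lambda)>0$.
\end{lemma}

\begin{proof}
On the rescaled spaces, \eqref{eq:integral} for $\tilde w_k=\lambda_k^mw_k$ reads
\[
 \tilde w_k\le C\lambda_k^m+C_*\int_0^{2/\lambda_k}A_r(\tilde w_k^p)\,dr.
\]
Fix $0<s<1$. The operators $A_r$ are uniformly bounded on $L^{q'}$ by doubling, so the integral over $r<s$ has $L^{q'}$ norm at most $Cs$. By H\"older's inequality and \eqref{eq:BG}, $A_r(\tilde w_k^p)\le Cr^{-m-1}$. So the integral over $r>1/s$ is at most $Cs^m$ everywhere.

Since $p<q$, the measures $\tilde w_k^p\nu_k$ converge to $|\xi|^p\nu$. By dominated convergence, the integral over $(s,1/s)$, evaluated at $T_kx$, tends to $\int_s^{1/s}A_r(|\xi|^p)(x)\,dr$. Letting $k\to\infty$ and then $s\to0$, we obtain
\[
 |\xi|\le C_*I_\infty(|\xi|^p)\quad\text{almost everywhere},\qquad I_\infty f:=\int_0^\infty A_rf\,dr.
\]

The limit space satisfies both inequalities of \eqref{eq:BG} for all radii. Let $f^*=\sup_rA_rf$ be the maximal function. Following Hedberg \cite{Hed}, we have $I_\infty f\le Rf^*+CR^{-m}\|f\|_{q'}$ for every $R>0$, and hence
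\[
 I_\infty f\le C(f^*)^{1/p}\|f\|_{q'}^{1-1/p}.
\]
The maximal theorem gives $\|I_\infty f\|_q\le C(n,K)\|f\|_{q'}$. Thus $\|\xi\|_q\le C(n,K)C_*\|\xi\|_q^p$. Since $\xi\ne0$ and $p>1$, the lemma follows.
\end{proof}

\subsection{Bubble domains and the neck domain}
Choose any $x_k^0\in M_k$ and put $\lambda_k^0=1$. This sequence is admissible, and we pass to a subsequence along which it has a profile $\xi^0$. Suppose that bubbles $(x_k^j,\lambda_k^j)$, $1\le j\le L$, with profiles $\xi^j$ are given. We call them a \emph{separated family} if
\begin{equation}\label{eq:separated}
 \frac{\lambda_k^i+\lambda_k^j+\dd(x_k^i,x_k^j)}{\min\{\lambda_k^i,\lambda_k^j\}}\longrightarrow\infty,\qquad 0\le i<j\le L.
\end{equation}
For such a family define the $1$-Lipschitz functions
\[
 \theta_k^j=\lambda_k^j+\dd(\cdot,x_k^j),\qquad \rho_k=\min_{0\le j\le L}\theta_k^j\le2.
\]
For $R\ge2$, the bubble domains and the neck domain are
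\[
 \Omega_k^j(R)=\{\theta_k^j\le R\lambda_k^j,\ \rho_k\ge\lambda_k^j/R\},\qquad
 \Sigma_k(R)=M_k\setminus\bigcup_{j=0}^L\Omega_k^j(R).
\]
From here on, constants may depend on the family. They do not depend on $k$, and they depend on $R$ only when this is indicated.

The set $\{\theta_k^j\le s\}$ is empty for $s<\lambda_k^j$. For $s\ge\lambda_k^j$ it has measure at most $Cs^n$, by admissibility and \eqref{eq:BG}. Therefore
\begin{equation}\label{eq:volume}
 \mu_k(\{\rho_k\le s\})\le Cs^n\qquad\text{for all }s>0.
\end{equation}
This estimate is our substitute for non-collapsing.

For fixed $R$ and large $k$, the sets $\Omega_k^j(R)$ are pairwise disjoint. Indeed, suppose that $\Omega_k^i(R)$ and $\Omega_k^j(R)$ share a point and that $\lambda_k^i\le\lambda_k^j$. At that point $\lambda_k^j\le R\theta_k^i\le R^2\lambda_k^i$. So the numerator in \eqref{eq:separated} is at most $\theta_k^i+\theta_k^j\le2R^3\lambda_k^i$, which is impossible for large $k$.

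\begin{proposition}\label{prop:decomposition}
Along a subsequence there is a separated family, possibly with $L=0$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\rho_k^mw_k\le C$ on $M_k$;
\item for each $\eps>0$ there is $R\ge2$ such that $\rho_k^mw_k\le\eps$ on $\Sigma_k(R)$ for all large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first bound the size of any separated family. On the $j$-th rescaled space, $\Omega_k^j(R)$ contains the ball $B_{R-1}(x_k^j)$ up to a set of measure at most $CR^{-n}$, by \eqref{eq:volume}. For $S\le R-1$, convergence in $L^2_{\rm loc}$ therefore gives
\[
 \liminf_k\int_{\Omega_k^j(R)}w_k^q\,d\mu_k\ge\int_{B_S(o^j)}\min\{|\xi^j|,S\}^q\,d\nu^j-CS^qR^{-n}.
\]
Sum over $j$, and let $R\to\infty$ and then $S\to\infty$. By disjointness, $\sum_jE(\xi^j)\le E_0$. So $L\le E_0/\eps_0$ by Lemma~\ref{lem:gap}.

Start with $L=0$. As long as the family can be enlarged along some subsequence, pass to that subsequence and enlarge it. This process stops after finitely many steps. We show that the final family has the required properties.

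Suppose that (i) fails. Let $y_k$ maximize $\rho_k^mw_k$, and put $\sigma_k=w_k(y_k)^{-1/m}$. Along a subsequence $\rho_k(y_k)/\sigma_k\to\infty$, and so $\sigma_k\to0$. On $B_{\sigma_k}(y_k)$ we have $\rho_k\ge\rho_k(y_k)/2$ for large $k$, and hence $\sigma_k^mw_k\le2^m$. By Lemma~\ref{lem:detect}, a subsequence of $(y_k,\sigma_k)$ is a bubble. Its quotient \eqref{eq:separated} with each $(x_k^j,\lambda_k^j)$ is at least $\rho_k(y_k)/\sigma_k$. So the family can be enlarged, a contradiction.

Suppose that (ii) fails for some $\eps$. Along a subsequence there are $R_k\to\infty$ and $y_k\in\Sigma_k(R_k)$ such that $\sigma_k:=\rho_k(y_k)$ satisfies $\sigma_k^mw_k(y_k)>\eps$. For each $j$, either $\theta_k^j(y_k)>R_k\lambda_k^j$ or $\sigma_k<\lambda_k^j/R_k$. In both cases the quotient \eqref{eq:separated} of $(y_k,\sigma_k)$ and $(x_k^j,\lambda_k^j)$ exceeds $R_k$. For $j=0$ only the second case can occur, so $\sigma_k\to0$. On $B_{\sigma_k/2}(y_k)$ we have $\rho_k\ge\sigma_k/2$, and (i) gives $\sigma_k^mw_k\le C$. Lemma~\ref{lem:detect} again enlarges the family, a contradiction.
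\end{proof}

\section{Energy quantization}\label{sec:energy}

We fix the family of Proposition~\ref{prop:decomposition} and often omit the index $k$.

\subsection{A barrier for the bubble tree}
Let $\gamma=1/4$. For $0\le j\le L$ define
\[
 W^j=\frac{(\lambda^j)^m}{(\theta^j)^{n-1}},\qquad
 G^j=W^j\left(\frac{(\theta^j)^2}{\lambda^j\rho}\right)^\gamma.
\]
Then $W^j\le G^j$ and $2^{1-n}\le W^0\le1$. The estimate \eqref{eq:pointwise} is equivalent to $w\le C\sum_{j=0}^LW^j$.

\begin{lemma}\label{lem:barrier}
For each $j$ we have $I(\rho^{-1}G^j)\le CG^j$ and $I((G^j)^p)\le CW^j$.
\end{lemma}

\begin{proof}
Write $\theta=\theta^j$ and $\lambda=\lambda^j$. Let $a\ge0$, $0\le b<n$ and $0<r\le2$. We estimate $A_r(\theta^{-a}\rho^{-b})(x)$. Summing \eqref{eq:volume} over dyadic levels gives
\begin{equation}\label{eq:level}
 \int_{\{\rho\le s\}}\rho^{-b}\,d\mu\le Cs^{n-b},\qquad s>0.
\end{equation}
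If $r\le\rho(x)/2$, then $A_r(\rho^{-b})(x)\le C\rho(x)^{-b}$. For every $r$, splitting the ball into $\{\rho>r\}$ and $\{\rho\le r\}$ and using \eqref{eq:BG} and \eqref{eq:level} gives $A_r(\rho^{-b})(x)\le Cr^{-b}$. Since $\theta$ is $1$-Lipschitz, it follows that
\begin{equation}\label{eq:near}
 A_r(\theta^{-a}\rho^{-b})(x)\le C\theta(x)^{-a}(r+\rho(x))^{-b},\qquad r\le\theta(x)/2.
\end{equation}

If $r>\theta(x)/2$, then $B_r(x)\subset\{\lambda\le\theta<3r\}$. Since $\rho\le\theta$, \eqref{eq:level} bounds the integral of $\theta^{-a}\rho^{-b}$ over $\{s\le\theta<2s\}$ by $Cs^{n-a-b}$. Sum over $s=2^l\lambda<3r$, $l\ge0$, and use \eqref{eq:BG}. For $r>\theta(x)/2$ we obtain
\begin{equation}\label{eq:far}
 A_r(\theta^{-a}\rho^{-b})(x)\le
 \begin{cases}Cr^{-a-b},&a+b<n,\\ Cr^{-n}\lambda^{n-a-b},&a+b>n.\end{cases}
\end{equation}

Now $\rho^{-1}G^j=\lambda^{m-\gamma}\theta^{-a}\rho^{-b}$ with $a=n-1-2\gamma$ and $b=1+\gamma$. Here $1<a+b<n$. Integrating \eqref{eq:near} and \eqref{eq:far} in $r$ gives
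\[
 I(\theta^{-a}\rho^{-b})\le C\theta^{-a}\rho^{-\gamma}+C\theta^{-a-\gamma}\le C\theta^{-a}\rho^{-\gamma}.
\]
This is the first estimate.

Next, $(G^j)^p=\lambda^{m+1-b}\theta^{-a}\rho^{-b}$ with $b=p\gamma\le3/4$ and $a=n+1-2b$. Here $a+b=n+1-b>n$, and the same integration gives
\[
 I(\theta^{-a}\rho^{-b})\le C\theta^{b-1}\theta^{1-n}+C\lambda^{b-1}\theta^{1-n}\le C\lambda^{b-1}\theta^{1-n}.
\]
This is the second estimate.
\end{proof}

\subsection{The energy identity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemmas~\ref{lem:profile} and \ref{lem:gap}. We prove (3) and then (2).

Let $\eps>0$, take $R$ from Proposition~\ref{prop:decomposition}(ii), and let $k$ be large. On $\Omega^j(R)$, part (i) of that proposition gives
\begin{equation}\label{eq:core}
 w\le CR^m(\lambda^j)^{-m}\le C_RW^j\le C_RG^j.
\end{equation}
On $\Sigma(R)$ we have $w^p\le\eps^{1/m}\rho^{-1}w$. Put $G=\sum_{j=0}^LG^j$ and $S_k=\max_{M_k}w/G$, which is finite. Then on all of $M_k$
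\[
 w^p\le C_R\sum_j(G^j)^p+\eps^{1/m}S_k\,\rho^{-1}G.
\]
Insert this in \eqref{eq:integral} and apply Lemma~\ref{lem:barrier}. We obtain
\[
 S_k\le C_R+C\eps^{1/m}S_k,
\]
where $C$ does not depend on $\eps$, $R$ or $k$. Fix $\eps$ with $C\eps^{1/m}\le\frac12$. Then $S_k$ is bounded, that is, $w\le CG$. A second application of \eqref{eq:integral} and Lemma~\ref{lem:barrier} gives
\[
 w\le C+C\sum_jI((G^j)^p)\le C\sum_{j=0}^LW^j.
\]
This is \eqref{eq:pointwise}.

From now on $R\ge2$ is arbitrary. Let $i\ne j$. On $\Omega^j(R)$ we have $\theta^j\le R\lambda^j\le R^2\theta^i$, and so
\[
 \lambda^i+\lambda^j+\dd(x_k^i,x_k^j)\le(1+R^2)\theta^i.
\]
By \eqref{eq:separated}, $(\lambda^j)^mW^i=\big(\lambda^i\lambda^j/(\theta^i)^2\big)^m$ tends to zero uniformly on $\Omega^j(R)$. In the rescaled space, this set fills $B_{R-1}(x_k^j)$ up to measure $CR^{-n}$. Rescale \eqref{eq:pointwise}, and let $k\to\infty$ and then $R\to\infty$. This gives $|\xi^j|\le C(1+\dd(\cdot,o^j))^{1-n}$, and completes the proof of (3).

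We turn to (2). We have $(W^j)^q=(\lambda^j)^n(\theta^j)^{-2n}$. By \eqref{eq:volume}, its integral over $\{\theta^j>R\lambda^j\}$ is at most $CR^{-n}$, as one sees by summing over dyadic shells. Its integral over $\{\rho<\lambda^j/R\}$ satisfies the same bound, since $(W^j)^q\le(\lambda^j)^{-n}$. For each $j$ these two sets cover $\Sigma(R)$. Hence \eqref{eq:pointwise} gives the neck estimate
\begin{equation}\label{eq:neck}
 \int_{\Sigma_k(R)}|\psi_k|^q\,d\mu_k\le CR^{-n}.
\end{equation}

Put $\Xi_k^j=(\lambda_k^j)^{-m}J_k^j\xi^j$, so that $\int|\Xi_k^j|^qd\mu_k\to E(\xi^j)$. The decay of $\xi^j$ gives $|\Xi_k^j|\le CW^j$ for large $k$, and therefore
\begin{equation}\label{eq:tail}
 \int_{M_k\setminus\Omega_k^j(R)}|\Xi_k^j|^q\,d\mu_k\le CR^{-n}.
\end{equation}
On $\Omega_k^j(R)$, the rescaled difference $(\lambda_k^j)^m(\psi_k-\Xi_k^j)$ is uniformly bounded, by \eqref{eq:core}. It tends to zero there in $L^2$ of the rescaled measure, and hence in $L^q$. By scale invariance,
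\begin{equation}\label{eq:inside}
 \int_{\Omega_k^j(R)}|\psi_k-\Xi_k^j|^q\,d\mu_k\to0\qquad\text{as }k\to\infty.
\end{equation}
Combining \eqref{eq:neck}--\eqref{eq:inside} and letting $R\to\infty$ proves \eqref{eq:strong}.

Since the bubble domains are disjoint for large $k$, the same three estimates show that $|\psi_k|^q-\sum_j|\Xi_k^j|^q\to0$ in $L^1(\mu_k)$. Pass to a subsequence along which $x_k^j\to x^j\in X^0$. By the definition of $J_k^0$, we have $|\Xi_k^0|^q\mu_k\rightharpoonup|\xi^0|^q\nu^0$. For $j\ge1$ the sets $\Omega_k^j(R)$ shrink to $x^j$, so \eqref{eq:tail} gives $|\Xi_k^j|^q\mu_k\rightharpoonup E(\xi^j)\delta_{x^j}$. This proves \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noncollapsed}]
By volume comparison, the diameters and volumes lie between two positive constants. We may assume that they converge. Scale the diameters to one, apply Theorem~\ref{thm:main}, and undo the two normalizations. By the Bishop--Gromov inequality, every rescaled sequence satisfies the hypothesis of Theorem~\ref{thm:dirac}(4). Its volume measures converge to the Hausdorff measure by \cite{CC1}. The remaining statements follow from Theorem~\ref{thm:dirac}(4) and (5), the boundedness of the $\xi^j$, and elliptic regularity.
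\end{proof}

\begin{remark}
By \eqref{eq:volume}, every concentration point $x^j$, $j\ge1$, satisfies $\nu^0(B_r(x^j))\le Cr^n$ for all $r$. If $X^0$ has no such point, then $L=0$, and the $\psi_k$ are uniformly bounded and converge strongly along the subsequence. This is the case when the $M_k$ collapse to a manifold of lower dimension on which $\nu^0$ has a positive continuous density.
\end{remark}

\subsection{Examples of energy loss}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let $g_k$ be the flat metric on $(\R/2\pi\Z)^{n-1}\times\R/k^{-n}\Z$, with the trivial spin structure. Choose a constant unit spinor $\sigma$ with $\ii e_1\cdot\sigma=\sigma$, and put
\[
 \psi_k=k^me^{\ii kz_1}\sigma.
\]
Then $D\psi_k=k\psi_k=|\psi_k|^{2/(n-1)}\psi_k$. The energy density is $k^n$, so the energy measure projects to Lebesgue measure on $(\R/2\pi\Z)^{n-1}$. Also $\int|\psi_k|^2dV_{g_k}=(2\pi)^{n-1}/k$. This proves the first assertion.

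Let $n\ge3$ and fix $k$. Take a cutoff $0\le\chi\le1$ that is supported in an embedded ball around $z=0$ and equals one near $0$. For $\tau>0$ put
\[
 u=1+\chi\Big(\frac\tau{\tau^2+|z|^2}\Big)^{\frac{n-2}2},\qquad
 \tilde g=u^{\frac4{n-2}}g_k,\qquad \tilde\psi=u^{-\frac{n-1}{n-2}}\psi_k.
\]
By conformal covariance, $\tilde\psi$ solves the same equation for $\tilde g$ and has the same energy measure. Since $\tilde g\ge g_k$, the bound for the energy of balls persists. As $\tau\to0$,
\[
 \int|\tilde\psi|^2dV_{\tilde g}=\int u^{\frac2{n-2}}|\psi_k|^2dV_{g_k}\longrightarrow\frac{(2\pi)^{n-1}}k.
\]
Near $0$, where $\chi=1$, the function $u$ is superharmonic. Elsewhere $u\to1$ in $C^2$. Since
\[
 \Scal_{\tilde g}=-\tfrac{4(n-1)}{n-2}u^{-\frac{n+2}{n-2}}\Delta u,
\]
we have $\Scal_{\tilde g}\ge-1$ for small $\tau$. The integrals
\[
 \int_{\R^n}\Big(\frac\tau{\tau^2+|z|^2}\Big)^ndz\qquad\text{and}\qquad\int_0^\infty\frac{\tau\,dr}{\tau^2+r^2}
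\]
are finite and independent of $\tau$. For small $\tau$, the first bounds the volume of $\tilde g$ above and below by positive constants independent of $k$. The second bounds the $\tilde g$-length of every minimizing $g_k$-geodesic from $0$, and hence the diameter. The diameter is at least $\pi$ because $\tilde g\ge g_k$. Choosing $\tau=\tau_k$ small enough completes the proof.
\end{proof}

\end{document}
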